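\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\Id}{{\bf 1}}
\newcommand{\bT}{{\bf T}}
\newcommand{\bS}{{\bf S}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Sharp estimates for a broken line]{Sharp Stein-Tomas type and decoupling estimates for a broken line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove $\ell^2L^r\to L^p$ estimates, with no $\e$-loss, for thin rectangles tangent to a convex curve. They hold for all $2\le r<p$, are sharp in this class of curves, and strengthen both the Stein-Tomas type estimate and the weak decoupling inequality of X.~Li. We also show that Li's decoupling conjecture fails for the cubic.
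\end{abstract}
\maketitle

\section{Introduction}

Fix real numbers $d>2$ and $\kappa\ge1$, and a function $\phi\in C^2([1,2])$ with
\[
|\phi'|\le\kappa,\qquad \kappa^{-1}\le\phi''\le\kappa .
\]
For $N\in\mathbb N$, let $\Omega_N$ be a family of $N^{-1}\times N^{-d}$-rectangles $\omega$ with the following properties. Each $\omega$ has its center at a point $P_\omega=(\xi_\omega,\phi(\xi_\omega))$, its long side has slope $s_\omega:=\phi'(\xi_\omega)$, and the numbers $\xi_\omega\in[1,2]$ are $N^{-1}$-separated. As in \cite{Li}, we call $\Omega_N$ \emph{equally distributed} when the $\xi_\omega$'s are $N$ consecutive terms of a progression of step $N^{-1}$. Let $D(r,p)$ be the least constant such that
\[
\Big\|\sum_{\omega\in\Omega_N}f_\omega\Big\|_{L^p(\R^2)}\le D(r,p)\Big(\sum_{\omega\in\Omega_N}\|f_\omega\|_{L^r(\R^2)}^2\Big)^{\frac12}
\]
whenever $f_\omega\in L^r$ has Fourier support in $\omega$.

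Our main result is the following.

\begin{theorem}\label{thm1}
Let $2\le r<p\le\infty$. There is a constant $C=C(d,\kappa,p,r)$ such that for every $N$,
\begin{equation}\label{main}
D(r,p)\le C\,N^{-\frac{d+1}{r}}\Big(N^{\frac{d+1}{p}}+N^{\frac12}+N^{\frac12+\frac{2d-3}{p}-\frac{d-1}{r}}\Big).
\end{equation}
If $\Omega_N$ is equally distributed, then each of the first two terms is also a lower bound for $D(r,p)$, up to a constant. If moreover $\phi(\xi)=\xi^2$, so is the third.
\end{theorem}

The third term is at most the first when $r=2$, and at most the second when $r\le\frac{d-1}{2d-3}p$. This gives two estimates, each of which is sharp up to a constant for every $\phi$ and every equally distributed $\Omega_N$.

\begin{corollary}\label{cor}
{\rm (a)} Let $2<p\le\infty$, $f\in L^2$ and $\wh{f_\omega}=\wh f\,\Id_\omega$. Then
\begin{equation}\label{ST}
\Big\|\sum_{\omega\in\Omega_N}f_\omega\Big\|_{L^p(\R^2)}\le C\Big(N^{-\frac d2}+N^{-(d+1)(\frac12-\frac1p)}\Big)\|f\|_2 .
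\end{equation}
{\rm (b)} Let $2d+2\le p<\infty$ and $2\le r\le\frac{d-1}{2d-3}\,p$. Then
\begin{equation}\label{mixed}
\Big\|\sum_{\omega\in\Omega_N}f_\omega\Big\|_{L^p(\R^2)}\le C\,N^{\frac12-\frac{d+1}{r}}\Big(\sum_{\omega\in\Omega_N}\|f_\omega\|_r^2\Big)^{\frac12}.
\end{equation}
\end{corollary}

By Bernstein's inequality, \eqref{mixed} becomes stronger as $r$ grows. Li \cite{Li} considered $\phi(\xi)=\xi^d$, $d\ge3$, with $\Omega_N$ equally distributed. The main theorem there, proved by polynomial partitioning, is the case $r=2$ of \eqref{mixed}, on a ball of radius $N^d$ and with an extra factor $N^\e$. The second theorem of \cite{Li}, stated without a detailed proof, is the case $r=p/2$, again with a factor $N^\e$. We know of no later improvement of either. Corollary \ref{cor} removes the loss and the localization. Since $\frac{d-1}{2d-3}>\frac12$, it also enlarges the range of $r$, up to and including the last exponent that is possible for general $\phi$.

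The rectangles lie in an $O(N^{-2})$-neighborhood of the curve. So the theorem of Bourgain and Demeter \cite{BD} gives $D(p,p)\lesssim N^\e(1+N^{\frac12-\frac3p})$, which together with Bernstein's inequality yields \eqref{main} up to $N^\e$ when $p\le6$. For the parabola and $p<6$, this loss was recently removed by Du \cite{Du}. The main content of Theorem \ref{thm1} is therefore in the range $p>6$, where the thinness of the rectangles matters. For example, when $d=3$, $p=8$ and $r=\frac{16}3$, the bound \eqref{mixed} is smaller by a factor $N^{1/16}$ than the one obtained by interpolating \cite{Li} with \cite{BD}.

Motivated by Waring's problem, Li proposed that one can go all the way to $r=p$.

\begin{conjecture}[Li \cite{Li}]\label{conj}
Let $d\ge3$ and $\phi(\xi)=\xi^d$, and let $\Omega_N$ be equally distributed. Then $D(p,p)\lesssim_\e N^{\frac12-\frac{d+1}{p}+\e}$ for all $p\ge2d+2$ and $\e>0$.
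\end{conjecture}

This turns out to be false already for $d=3$.

\begin{theorem}\label{thm2}
Conjecture \ref{conj} fails when $3\le d<4$ and $2d+2\le p<14-\frac{16}{d}$, and also when $5<d<6$ and $2d+2\le p<24-\frac{60}{d}$. For $d=3$, $\phi(\xi)=\xi^3$ and any equally distributed $\Omega_N$, we have
\[
D(8,8)\gtrsim N^{\frac1{32}},
\]
and \eqref{mixed} with $p=8$ fails by a power of $N$ for every $r>\frac{20}3$.
\end{theorem}

For the cubic and $p=8$, then, \eqref{mixed} is true for $r\le\frac{16}3$ and false for $r>\frac{20}3$. We do not decide the exponents in between, nor the remaining cases of Conjecture \ref{conj}. Our counterexample uses frequencies other than the centers $P_\omega$, so it says nothing against the discrete restriction conjecture for $(n,n^d)$. See \cite{LW} for recent progress on that problem.

Let us describe the proof of Theorem \ref{thm1}. The wave packets of $f_\omega$ live on $N\times N^d$-tubes, and we cut each of these into about $N^{d-2}$ short tubes of length $N^2$. An $L^6$ decoupling estimate bounds the set $\{|\sum f_\omega|>\lambda\}$ in terms of the number of short tubes. The main point is that most short tubes need not be counted. Given $n$ long tubes, one can select $O(n+n^2/\nu^2)$ of their short tubes so that the others overlap at most $\nu$ times (Lemma \ref{lem-cut}). This bound does not depend on the length of the long tubes. We prove it by adapting Sz\'ekely's proof \cite{Sz} of the Szemer\'edi-Trotter theorem. Crossing numbers were applied to tubes by Fu, Gan and Ren \cite{FGR}. That paper, like \cite{GSW,DW}, proves incidence bounds under spacing conditions on the tubes, whereas we assume nothing about their positions.

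To avoid the factor $N^\e$, we use a weak $L^6$ estimate whose loss disappears for the largest values of $\lambda$. It is proved in Section \ref{sec-weak} by a form of the high-low method of Guth, Maldague and Wang \cite{GMW}. Theorem \ref{thm2} is proved in Section \ref{sec-low}. The idea is that about $N^{1-d/4}$ consecutive centers can be slid along their rectangles until they form an affine image of the points $(m,m^2)$.

We write $e(t)=e^{2\pi it}$. Implicit constants may depend on $d$, $\kappa$ and the exponents in the statement being proved. They never depend on $N$, $\Omega_N$ or the functions involved.

\section{Proof of Theorem \ref{thm1}}\label{sec-proof}

Here we deduce \eqref{main} from Proposition \ref{prop-M} below. The lower bounds are proved in Section \ref{sec-low}.

\subsection{Reductions}
The case $p=\infty$ and the case of bounded $N$ follow from the inequalities of Bernstein and Cauchy-Schwarz. So let $p<\infty$ and let $N$ be large. After splitting $\Omega_N$ into $O(1)$ subfamilies, we may assume, until the end of Section \ref{sec-contr}, that
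\begin{equation}\label{sep}
|\xi_\omega-\xi_{\omega'}|\ge 8\kappa/N\quad\text{and hence}\quad |s_\omega-s_{\omega'}|\ge8/N\qquad(\omega\ne\omega').
\end{equation}
In particular $\#\Omega_N\le N$. We extend $\phi$ to a $C^2$ function on $\R$ with $\kappa^{-1}\le\phi''\le\kappa$.

\subsection{Wave packet decomposition}
Put $L=\lceil N^{d-2}\rceil$ and
\[
A_\omega x=4\kappa\big(N^{-1}(x_1+s_\omega x_2),\,N^{-2}x_2\big).
\]
For $n=(n_1,n_2)\in\Z^2$, we call the sets
\[
A_\omega^{-1}\big(n+[0,1)^2\big),\qquad A_\omega^{-1}\big([n_1,n_1+1)\times[Ln_2,Ln_2+L)\big)
\]
a \emph{short tube} and a \emph{long tube}, and we call $A_\omega^{-1}([n_1,n_1+1)\times\R)$ a \emph{strip}. Let $\bS_\omega$ and $\bT_\omega$ be the families of short and long tubes. A long tube consists of $L$ short tubes, each of area $\sim N^3$.

Fix a Schwartz function $\psi$ such that $\wh\psi$ is supported in $[-\frac12,\frac12]^2$ and equals $1$ near $[-\frac14,\frac14]^2$. For the short tube $S\in\bS_\omega$ with index $n$, set
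\[
\psi_S(x)=e(P_\omega\cdot x)\,\psi(A_\omega x-n).
\]
By Taylor's formula, $\wh{\psi_S}$ is supported in
\[
\theta_\omega:=\{(\xi,\eta):\ |\xi-\xi_\omega|\le2\kappa N^{-1},\ |\eta-\phi(\xi)|\le4\kappa^3N^{-2}\}.
\]
The sets $\theta_\omega$ are disjoint by \eqref{sep}. The decay of $\psi$ gives a constant $C_0\ge1$ such that
\begin{equation}\label{basic}
\sum_{S\in\bS_\omega}|\psi_S|\le C_0,\qquad \Big\|\sum_{S\in\bS_\omega}c_S\psi_S\Big\|_2^2\lesssim N^3\sum_{S\in\bS_\omega}|c_S|^2 .
\end{equation}

\begin{lemma}\label{lem-wp}
Let $f_\omega\in L^r$ have Fourier support in $\omega$. Then $f_\omega=\sum_{S\in\bS_\omega}c_S\psi_S$, with absolute convergence at every point, and the numbers $a_T:=\max_{S\subset T}|c_S|$ satisfy
\[
\Big(\sum_{T\in\bT_\omega}a_T^r\Big)^{\frac1r}\lesssim N^{-\frac{d+1}{r}}\|f_\omega\|_r .
\]
\end{lemma}

\begin{proof}
Every point of $\omega$ has the form $P_\omega+u(1,s_\omega)+v(0,1)$ with $|u|\le N^{-1}$ and $|v|\le\kappa N^{-d}$. Hence $f_\omega(x)=e(P_\omega\cdot x)G(A_\omega x)$, where $G$ is bounded and has Fourier support in $[-\frac14,\frac14]\times[-\frac14N^{2-d},\frac14N^{2-d}]$. Poisson summation, applied to $z\mapsto G(z)\psi(y-z)$, gives
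\[
\sum_nG(n)\psi(y-n)=G*\psi(y)=G(y).
\]
So we take $c_S=G(n)$. The function $\tilde G(y)=G(y_1,Ly_2)$ has Fourier support in $[-1,1]^2$, so it equals its convolution with a fixed Schwartz function. H\"older's inequality then gives
\[
\sum_Ta_T^r\le\sum_n\sup_{n+[0,1)^2}|\tilde G|^r\lesssim\|\tilde G\|_r^r\sim(LN^3)^{-1}\|f_\omega\|_r^r.\qedhere
\]
\end{proof}

\subsection{Summation over amplitudes}

\begin{definition}
Let $M\ge1$. An $M$-sum is a function $f=\sum_{\omega}\sum_{S\in\cS_\omega}c_S\psi_S$ such that
\begin{itemize}
\item the tubes of $\cS_\omega\subset\bS_\omega$ lie in at most $M$ long tubes of $\bT_\omega$;
\item $|c_S|\le b_\omega$ for $S\in\cS_\omega$, where $\sum_\omega b_\omega^2\le1$.
\end{itemize}
\end{definition}

The following estimate is proved in Section \ref{sec-contr}.

\begin{proposition}\label{prop-M}
Let $2<p<\infty$ and $0<t<1$. There is $\sigma>0$ such that for all large $N$ and all $M\geq 1$, every $M$-sum $f$ satisfies
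\[
\frac{\|f\|_p^p}{M^{1+t}}\lesssim M^{-\sigma}\big(N^{d+1}+N^{\frac p2}\big)+N^{\frac p2+d-2-(d-1)t}\min\Big(\frac{M}{N^{d-1}},\frac{N^{d-1}}{M}\Big)^{\sigma}.
\]
\end{proposition}

To prove \eqref{main}, expand each $f_\omega$ by Lemma \ref{lem-wp}. Put $b_\omega=(\sum_{T\in\bT_\omega}a_T^r)^{1/r}$, and normalize so that $\sum b_\omega^2=1$. For $j\ge0$, let $f^{(j)}$ be the sum over all $\omega$ of those terms $c_S\psi_S$ for which the tube $T\in\bT_\omega$ containing $S$ satisfies
\[
2^{-j-1}b_\omega<a_T\le2^{-j}b_\omega .
\]
For each $\omega$ there are at most $M_j:=2^{(j+1)r}$ such $T$. Thus $2^jf^{(j)}$ is an $M_j$-sum, and $\sum_\omega f_\omega=\sum_jf^{(j)}$.

Apply Proposition \ref{prop-M} with $t=\min(\frac pr-1,\frac{d-2}{d-1})$. Then $2^{-j}M_j^{(1+t)/p}\le2$. The $M_j$'s form a geometric progression, so the two factors carrying the exponent $\sigma$ have $p$-th roots that are summable in $j$, uniformly in $N$. Hence
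\[
\Big\|\sum_\omega f_\omega\Big\|_p\le\sum_j\|f^{(j)}\|_p\lesssim N^{\frac{d+1}p}+N^{\frac12}+N^{\frac12+\frac{d-2-(d-1)t}{p}}.
\]
The last exponent is $\frac12+\frac{2d-3}p-\frac{d-1}r$ if $t=\frac pr-1$, and it is $\frac12$ otherwise. Since $1\lesssim N^{-\frac{d+1}r}(\sum\|f_\omega\|_r^2)^{1/2}$ by Lemma \ref{lem-wp}, we obtain \eqref{main}.

\section{Geometric lemmas}

We begin in frequency space, with the classical observation of Fefferman \cite{Fef} and C\'ordoba \cite{Cor}.

\begin{lemma}\label{lem-chord}
Let $z_i=(\xi_i,\eta_i)$, $1\le i\le4$, satisfy $|\eta_i-\phi(\xi_i)|\le\delta$ and $z_1-z_2=z_3-z_4$. Then $|\xi_1-\xi_2|\,|\xi_2-\xi_4|\le4\kappa\delta$.
\end{lemma}

\begin{proof}
The number $\phi(\xi_1)-\phi(\xi_2)-\phi(\xi_3)+\phi(\xi_4)$ has modulus at most $4\delta$, and it equals $\int_0^{\xi_1-\xi_2}\int_0^{\xi_2-\xi_4}\phi''(\xi_4+u+v)\,du\,dv$.
\end{proof}

If $z_1\in\theta_\omega$ and $z_2\in\theta_{\omega'}$ with $\omega\ne\omega'$, then $|\xi_1-\xi_2|\ge4\kappa/N$. By the lemma, $z_1-z_2$ then determines $\xi_1$ and $\xi_2$ up to $O(1/N)$. So the sets $\theta_\omega-\theta_{\omega'}$, $\omega\neq\omega'$, have bounded overlap. By Plancherel's theorem,
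\begin{equation}\label{biorth}
\Big\|\sum_{(\omega,\omega')\in\mathcal P}F_\omega\overline{F_{\omega'}}\Big\|_2^2\lesssim\sum_{(\omega,\omega')\in\mathcal P}\|F_\omega F_{\omega'}\|_2^2
\end{equation}
for any set $\mathcal P$ of pairs with $\omega\ne\omega'$, and any Schwartz functions $F_\omega$ with Fourier support in $\theta_\omega$.

In physical space we use the crossing number inequality.

\begin{theorem}[Ajtai, Chv\'atal, Newborn and Szemer\'edi \cite{ACNS}; Leighton \cite{Lei}]\label{cross}
In any plane drawing of a simple graph with $V$ vertices and $E\ge4V$ edges, there are at least $E^3/(100V^2)$ crossings.
\end{theorem}

\begin{lemma}\label{lem-cut}
Let $\cS\subset\bigcup_\omega\bS_\omega$ be a finite set of short tubes which belong to at most $n$ strips, and let $\nu\ge16$. Then there is $\cS'\subset\cS$ such that
\[
\#\cS'\lesssim n+\frac{n^2}{\nu^2}\qquad\text{and}\qquad\sum_{S\in\cS\setminus\cS'}\Id_S\le\nu\quad\text{a.e.}
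\]
\end{lemma}

\begin{proof}
Let $Y=N^2/(4\kappa)$. Whatever its direction, a short tube with index $(n_1,n_2)$ lies in the band $n_2Y\le x_2<(n_2+1)Y$. We treat even and odd $n_2$ separately. So we assume that all tubes of $\cS$ have the same parity, and we reduce their overlap to at most $\nu/2$.

Distinct strips of the same direction are disjoint. If two points $x,x'$ both lie in two strips with directions $\omega\ne\omega'$, then $|s_\omega-s_{\omega'}||x_2-x_2'|\le N/(2\kappa)$. By \eqref{sep},
\begin{equation}\label{height}
|x_2-x_2'|\le Y/4\quad\text{whenever $x,x'$ both lie in two distinct strips.}
\end{equation}

We select tubes greedily. Suppose that some point is interior to more than $\nu/2$ of the tubes not yet selected. The set of such points is open, so we can choose one, $x^{i}$, which differs from the points chosen earlier and is not collinear with any two of them. Select all remaining tubes whose interior contains $x^i$, and \emph{assign} them to $x^i$. The process ends after some number $V$ of steps. Let $\cS'$ be the set of selected tubes and let $X=\#\cS'$. The remaining tubes overlap at most $\nu/2$ times almost everywhere, and $X\ge V\nu/2$.

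For each strip, take the points to which its selected tubes were assigned. They lie in distinct bands of equal parity, so their heights differ by more than $Y$. Order them by height, and join consecutive ones by line segments. This gives a path inside the strip which does not cross itself. Together the paths form a graph with $V$ vertices and $E\ge X-n$ edges.

By \eqref{height}, two different paths have no edge in common, so the graph is simple. Also by \eqref{height}, the intersection of two strips meets at most two edges of each of their paths. So there are at most $4\binom n2\le2n^2$ crossings. If $X>2n$, then $E\ge X/2\ge4V$, and Theorem \ref{cross} gives
\[
2n^2\ge\frac{X^3}{800V^2}\ge\frac{X\nu^2}{3200}.
\]
In either case $X\lesssim n+n^2/\nu^2$.
\end{proof}

\section{A weak $L^6$ estimate}\label{sec-weak}

In this section the $F_\omega$'s are Schwartz functions with Fourier support in $\theta_\omega$, and
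\[
\sum_\omega\|F_\omega\|_\infty^2\le1 .
\]
For an interval $I$, put $F_I=\sum_{\xi_\omega\in I}F_\omega$, and call $\sum_{\xi_\omega\in I}\|F_\omega\|_\infty^2$ the \emph{mass} of $I$. Dyadic intervals are half-open. For $\lambda>0$, write
\[
K_\lambda=2+N\lambda^{-2}.
\]

\begin{proposition}\label{prop-weak}
Let $F=\sum_\omega F_\omega$. For all $\e>0$ and $\lambda>0$,
\[
|\{|F|>\lambda\}|\lesssim_\e K_\lambda^{\e}\,\lambda^{-6}\sum_\omega\|F_\omega\|_2^2 .
\]
\end{proposition}

With $N^\e$ in place of $K_\lambda^\e$, this follows from \cite{BD}. For the parabola, Du \cite[Theorem 1.2]{Du} proved it with no loss at all, following the periodic and $p$-adic results in \cite{DFGGL,LY}. We need general curves, so we give a proof. It uses the broad-narrow argument of \cite{BG} and the high-low idea of \cite{GMW}. As in \cite{DFGGL,LY}, a square function is compared directly with the one at the finest scale. A stopping time in frequency takes the place of the pruning of wave packets used in those papers.

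\begin{lemma}\label{lem-bil}
Let $H\ge4$ be a power of $2$, and let $I\subset[0,4)$ be a dyadic interval. Let $I_1,I_2\subset I$ be distinct, non-adjacent dyadic intervals of length $|I|/H$. Let $\cD$ be a family of at most $J$ dyadic intervals of a common length $\ell\ge1/N$, each contained in $I_1$ or $I_2$. Suppose that each $\tau\in\cD$ either has mass at most $\mu$ or contains at most one $\xi_\omega$. Put $F_i=\sum_{\tau\in\cD,\,\tau\subset I_i}F_\tau$. There is $C_1=C_1(\kappa)$ such that if $\alpha\ge (C_1J)^{1/2}$, then
\[
\big|\{|F_1|>\alpha,\ |F_2|>\alpha\}\big|\lesssim_H\mu\,\alpha^{-4}\sum_{\xi_\omega\in I}\|F_\omega\|_2^2 .
\]
\end{lemma}

\begin{proof}
Write $G:=\sum_{\tau\in\cD}|F_\tau|^2=g+h$, where $g$ collects the terms $|F_\omega|^2$ and $h$ collects the terms $F_\omega\overline{F_{\omega'}}$ with $\omega\ne\omega'$. Then $0\le g\le1$. Only intervals of mass at most $\mu$ contribute to $h$, so \eqref{biorth} gives
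\begin{equation}\label{high}
\|h\|_2^2\lesssim\mu\sum_{\xi_\omega\in I}\|F_\omega\|_2^2 .
\end{equation}

Let $s$ be the value of $\phi'$ at the center of $I$, and let $Bx=(\ell(x_1+sx_2),\ell|I|x_2)$. Fix a Schwartz function $\chi$ with Fourier support in $[-1,1]^2$ and $|\chi|\ge1$ on $[-1,1]^2$. Tile the plane by the sets $q=B^{-1}(n+[0,1)^2)$, $n\in\Z^2$, and put $\chi_q(x)=\chi(Bx-n)$. Let $G_q$ and $h_q$ be the averages of $G$ and $h$ with respect to the measure $|\chi_q|^2dx$.

We have $|\phi'-s|\lesssim|I|$ within distance $O(|I|)$ of $I$, and $N^{-2}\le\ell|I|$. Hence $\chi_qF_\tau$ has Fourier support in
\[
\tau^*=\{(\xi,\eta):\ {\rm dist}(\xi,\tau)\le C\ell,\ |\eta-\phi(\xi)|\le C\ell|I|\},
\]
where $C=C(\kappa)$. This set has area $\lesssim\ell^2|I|=|q|^{-1}$. By Cauchy-Schwarz and Plancherel,
\begin{equation}\label{bern}
\sum_\tau\|\chi_qF_\tau\|_\infty^2\lesssim|q|^{-1}\sum_\tau\|\chi_qF_\tau\|_2^2\sim G_q .
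\end{equation}
The sets $\tau_1^*-\tau_2^*$, with $\tau_i\subset I_i$, overlap $O_H(1)$ times. Indeed, this follows from Lemma \ref{lem-chord} if $|I|/H\ge4C\ell$, and otherwise $\#\cD\lesssim1$. Therefore
\begin{equation}\label{locbil}
\int_q|F_1F_2|^2\le\big\|\chi_qF_1\,\overline{\chi_qF_2}\big\|_2^2\lesssim_H\sum_{\tau_1,\tau_2}\|\chi_qF_{\tau_1}\|_\infty^2\|\chi_qF_{\tau_2}\|_2^2\lesssim|q|\,G_q^2 .
\end{equation}

Suppose that $|F_1(x)|>\alpha$ at some $x\in q$. Then $\alpha^2<JG(x)\lesssim JG_q$ by \eqref{bern}, so $G_q\ge2$ if $C_1$ is large enough. Since $g\le1$, this implies $G_q\le2h_q$, and hence $|q|G_q^2\lesssim\int|h|^2|\chi_q|^2$. Now sum \eqref{locbil} over these $q$, and use $\sum_q|\chi_q|^2\lesssim1$ and \eqref{high}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-weak}]
Since $|F|\le N^{1/2}$, we may assume $\lambda\le N^{1/2}$. Let $\delta=\min(\e,1)/18$, and fix a power $H$ of $2$ with $H^\delta\ge16$. Put $R=R_0K_\lambda$, where the constant $R_0$ is large in terms of $\delta$, $H$ and $\kappa$. If $\lambda\le R^{4\delta}$, the result follows from Chebyshev's inequality in $L^2$. So assume $\lambda>R^{4\delta}$, and set
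\[
\mu=R^{8\delta}\lambda^{-2}.
\]
Then $\mu<1$ and $2\le N\mu\le R^2$.

\emph{Step 1: a stopping time.} Let $\ell_0\le\ell_1$ be the powers of $2$ in $[\frac1N,\frac2N)$ and in $(\frac\mu2,\mu]$, respectively. Divide $[0,4)$ into dyadic intervals of length $\ell_1$. Keep bisecting any interval which has mass greater than $\mu$ and length greater than $\ell_0$. Each final interval has mass at most $\mu$ or, by \eqref{sep}, contains at most one $\xi_\omega$.

Let $\cD_\ell$ be the family of final intervals of length $\ell$. Then $\#\cD_\ell\le J:=8/\mu$. For $\ell=\ell_1$ this is clear, and for $\ell<\ell_1$ each member is half of an interval of mass greater than $\mu$. There are at most $1+2\log_2R\le R^\delta$ values of $\ell$. Put $F_I^\ell=\sum_{\tau\in\cD_\ell}F_{\tau\cap I}$. If $|F(x)|>\lambda$, then $|F_{[0,4)}^\ell(x)|>\lambda R^{-\delta}$ for some $\ell$.

\emph{Step 2: finding two separated intervals.} Let $m\ge0$ be the largest integer with $H^m\le\min(R^2,N)$. Then $m\le4^m\le R^\delta$. The dyadic subintervals of $[0,4)$ of length $4H^{-j}$ form generation $j$, and each of them has $H$ children in generation $j+1$.

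If $|F_I^\ell(x)|>\beta$, then either some child $I'$ has $|F^\ell_{I'}(x)|>\beta/4$, or two distinct non-adjacent children $I_1,I_2$ have $|F^\ell_{I_i}(x)|>\beta/(2H)$. Otherwise at most two children would exceed $\beta/(2H)$, and the sum over all children would be at most $\beta/2+\beta/2$.

Start from $[0,4)$, and follow the first alternative for as long as possible. We cannot arrive at an interval $I$ of generation $m$. There we would have $|F_I^\ell(x)|^2>\lambda^2R^{-4\delta}$, whereas by Cauchy-Schwarz
\[
|F_I^\ell(x)|^2\le1+N|I|\le5H\max(NR^{-2},1)\le5H\lambda^2R^{-8\delta}.
\]
So some $I$ of generation less than $m$ has distinct non-adjacent children with
\begin{equation}\label{broad}
|F^\ell_{I_1}(x)|>\alpha,\quad|F^\ell_{I_2}(x)|>\alpha,\qquad\text{where }\alpha=\frac{\lambda R^{-2\delta}}{2H}.
\end{equation}

\emph{Step 3: summation.} Fix $\ell,I,I_1,I_2$. The nonempty sets $\tau\cap I_i$, with $\tau\in\cD_\ell$ and $i=1,2$, are at most $J$ dyadic intervals of common length $\min(\ell,|I|/H)\ge1/N$. Also $\alpha^2/J=R^{4\delta}/(32H^2)\ge C_1$. So Lemma \ref{lem-bil} applies to the set where \eqref{broad} holds. Sum over the pairs of children, the intervals of one generation, the generations and the lengths $\ell$. This gives
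\[
|\{|F|>\lambda\}|\lesssim_HR^{2\delta}\mu\,\alpha^{-4}\sum_\omega\|F_\omega\|_2^2\lesssim_HR^{18\delta}\lambda^{-6}\sum_\omega\|F_\omega\|_2^2.\qedhere
\]
\end{proof}

\section{Contributions of small and large values}\label{sec-contr}

We now prove Proposition \ref{prop-M}. Let $f$ be an $M$-sum, and write $f_\omega=\sum_{S\in\cS_\omega}c_S\psi_S$ and $\cS=\bigcup_\omega\cS_\omega$. By \eqref{basic},
\begin{equation}\label{triv}
\sum_{S\in\cS}|c_S|^2\le ML,\qquad\|f\|_2^2\lesssim MN^{d+1},\qquad\|f\|_\infty\le C_0N^{\frac12}.
\end{equation}
Choose
\[
0<\sigma\le\min\Big(\frac t2,\ 1-t,\ \frac{(d-2)t}2\Big).
\]
If $p>6+2t$, we also require $4\sigma\le p-6-2t$. Put $\gamma=\frac{(d-2)t}{4p}$, and split $\|f\|_p^p$ into
\[
{\rm Small}=\int_{|f|\le N^\gamma}|f|^p\qquad\text{and}\qquad{\rm Large}=\int_{|f|>N^\gamma}|f|^p .
\]

\subsection{Estimate of ${\rm Small}$}
We claim that
\begin{equation}\label{small}
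{\rm Small}\lesssim M^{1+\frac t2}N^{d+1}\le M^{1+t-\sigma}N^{d+1}.
\end{equation}
If $M\ge N^{\frac{d-2}2}$, then $N^{\gamma p}\le M^{t/2}$, and \eqref{small} follows from the $L^2$ bound in \eqref{triv}.

Suppose that $M<N^{\frac{d-2}2}$. We have $|f_\omega(x)|\lesssim b_\omega W_\omega(x_1+s_\omega x_2)$, where
\[
W_\omega(y)=\sum_{n_1}\big(1+|4\kappa N^{-1}y-n_1|\big)^{-2}
\]
and $n_1$ runs over at most $M$ integers. Thus $\int W_\omega^2\lesssim MN$. By \eqref{sep} and a change of variables, $\|f_\omega f_{\omega'}\|_2^2\lesssim b_\omega^2b_{\omega'}^2M^2N^3$ for $\omega\ne\omega'$. So \eqref{biorth} gives
\[
\Big\||f|^2-\sum_\omega|f_\omega|^2\Big\|_2^2\lesssim M^2N^3 .
\]
Since $\sum|f_\omega|^2\le C_0^2$, the set $\{|f|>2C_0\}$ has measure $\lesssim M^2N^3$. Off this set, $|f|^p\lesssim|f|^2$. Hence
\[
{\rm Small}\lesssim MN^{d+1}+N^{\gamma p}M^2N^3\lesssim MN^{d+1},
\]
which proves \eqref{small}.

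\subsection{Estimate of ${\rm Large}$}
The next lemma combines the results of the last two sections.

\begin{lemma}\label{lem-level}
Let $\e>0$, and let $N$ be large in terms of $\e$ and $\gamma$. For $\lambda\ge N^\gamma$,
\[
|\{|f|>\lambda\}|\lesssim_\e K_\lambda^\e\,\lambda^{-6}N^3M\min\Big(1+\frac M{\lambda^2},\,L\Big).
\]
\end{lemma}

\begin{proof}
Write $K=K_\lambda$. By \eqref{basic} and Proposition \ref{prop-weak}, every $\cS'\subset\cS$ satisfies
\begin{equation}\label{sub}
\Big|\Big\{\Big|\sum_{S\in\cS'}c_S\psi_S\Big|>\frac\lambda2\Big\}\Big|\lesssim K^{\frac\e2}\lambda^{-6}N^3\sum_{S\in\cS'}|c_S|^2 .
\end{equation}
The choice $\cS'=\cS$ gives the bound with $L$. For the other bound, it suffices to find $\cS'$ such that
\begin{equation}\label{goal}
\sum_{S\in\cS\setminus\cS'}|c_S\psi_S|\le\frac\lambda2\ \text{ a.e.},\qquad\sum_{S\in\cS'}|c_S|^2\lesssim K^{\frac\e2}\Big(M+\frac{M^2}{\lambda^2}\Big).
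\end{equation}

Let $\lambda'=\lambda/(8C_0)$. The sum of those $b_\omega$ with $b_\omega\le\lambda'/N$ or $b_\omega\ge1/\lambda'$ is at most $2\lambda'$. We put no tubes of these directions in $\cS'$. They contribute at most $\lambda/4$ to the first sum in \eqref{goal}.

Sort the other $\omega$'s, if there are any, into classes $\{\omega:\beta/2<b_\omega\le\beta\}$, with $\beta$ a power of $2$. The number of nonempty classes is $\Lambda\lesssim\log K$. Let $k_\beta$ be the size of such a class, and let $\cS_\beta$ be the union of its sets $\cS_\omega$. Then
\begin{equation}\label{class}
\beta\lesssim\lambda^{-1},\qquad k_\beta\beta^2\le4,\qquad k_\beta\beta\le2N^{\frac12}.
\end{equation}

To handle the tails of $\psi_S$, we translate the tubes. For $S\in\bS_\omega$ with index $n$ and for $v\in\Z^2$, let $S^v\in\bS_\omega$ be the tube with index $n+v$. Then $|\psi_S|\le\sum_vw_v\Id_{S^v}$, where $w_v=\sup_{v+[0,1)^2}|\psi|$ decays rapidly. Set
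\[
\nu_{\beta,v}=\frac{c\,\lambda\,(1+|v|)^{8/\e}}{\Lambda\beta},\qquad\text{where }\frac1c=4\sum_vw_v(1+|v|)^{8/\e}.
\]
By \eqref{class}, $\nu_{\beta,v}\gtrsim N^{2\gamma}/\log N$, so $\nu_{\beta,v}\ge16$ for large $N$. The tubes $S^v$, $S\in\cS_\beta$, belong to at most $k_\beta M$ strips. So Lemma \ref{lem-cut} gives a set $\cS_{\beta,v}'\subset\cS_\beta$ with
\begin{equation}\label{overlap}
\sum_{S\in\cS_\beta\setminus\cS'_{\beta,v}}\Id_{S^v}\le\nu_{\beta,v}\quad\text{a.e.}
\end{equation}
and, by \eqref{class},
\begin{equation}\label{cost}
\beta^2\,\#\cS'_{\beta,v}\lesssim\beta^2k_\beta M+\frac{\Lambda^2\beta^4k_\beta^2M^2}{\lambda^2}\lesssim\Lambda^2\Big(M+\frac{M^2}{\lambda^2}\Big).
\end{equation}
If $\nu_{\beta,v}\ge k_\beta$, then \eqref{overlap} holds with $\cS'_{\beta,v}=\emptyset$, and we make this choice. The other $v$'s satisfy $(1+|v|)^{8/\e}\lesssim\Lambda N^{1/2}/\lambda\lesssim K$, so there are $O(K^{\e/4})$ of them.

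Let $\cS'=\bigcup_{\beta,v}\cS'_{\beta,v}$. The second inequality of \eqref{goal} follows from \eqref{cost}, because $\Lambda^3K^{\e/4}\lesssim K^{\e/2}$. The first follows from \eqref{overlap}, because $\sum_\beta\sum_v\beta w_v\nu_{\beta,v}=\lambda/4$.
\end{proof}

Take $\e=\sigma/2$. Let $\lambda$ run over the numbers $2^iN^\gamma\le C_0N^{1/2}$ with $i\ge0$, and put $Z(z)=\sum_\lambda K_\lambda^\e\lambda^z$. Then $Z$ is nondecreasing. Since $K_\lambda\lesssim N\lambda^{-2}$ for these $\lambda$, summing a geometric series gives
\begin{equation}\label{Z}
Z(z)\lesssim N^{z/2}\qquad\text{for each }z\ge2\sigma .
\end{equation}
For $0\le u\le1$, the minimum in Lemma \ref{lem-level} is at most $1+(M\lambda^{-2})^uL^{1-u}$. Hence
\[
{\rm Large}\lesssim\sum_\lambda\lambda^p|\{|f|>\lambda\}|\lesssim MN^3Z(p-6)+X_u,
\]
where
\[
X_u=M^{1+u}N^{d+1-(d-2)u}Z(p-6-2u).
\]
Using \eqref{Z} with $z=\max(p-6,2d-4)$, we get
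\begin{equation}\label{large1}
MN^3Z(p-6)\lesssim M\big(N^{\frac p2}+N^{d+1}\big).
\end{equation}

Suppose first that $p\le6+2t$, and take $u=t-\sigma$. Then $Z(p-6-2u)\le Z(2\sigma)\lesssim N^\sigma$ and $(d-2)u\ge\sigma$. So
\begin{equation}\label{large2}
X_u\lesssim M^{1+t-\sigma}N^{d+1}.
\end{equation}
Suppose next that $p>6+2t$. For both values $u=t\pm\sigma$ we have $p-6-2u\ge2\sigma$, and \eqref{Z} gives
\begin{equation}\label{large3}
X_{t\pm\sigma}\lesssim M^{1+t}N^{\frac p2+d-2-(d-1)t}\Big(\frac M{N^{d-1}}\Big)^{\pm\sigma}.
\end{equation}
We use the smaller of these two bounds. Proposition \ref{prop-M} follows from \eqref{small} and \eqref{large1}--\eqref{large3}, and the proof of \eqref{main} is complete.

\section{Lower bounds and proof of Theorem \ref{thm2}}\label{sec-low}

From now on $\Omega_N$ is equally distributed, and \eqref{sep} is no longer assumed. We label the rectangles $\omega_0,\dots,\omega_{N-1}$ so that $\xi_{\omega_m}=\xi_0+m/N$. Let $\frac12\omega$ denote $\omega$ shrunk by the factor $\frac12$ about its center.

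\begin{lemma}\label{lem-poly}
Let $1\le k\le N$, and let $Q:\R\to\R^2$ be a polynomial of degree at most $\rho$ such that $Q(m)\in\frac12\omega_m$ for all integers $0\le m<k$. Then for all $p,r\ge2$,
\[
D(r,p)\gtrsim_\rho k^{\frac12-\frac{\rho(\rho+1)}{2p}}\big(kN^{2d-1}\big)^{\frac1p-\frac1r}.
\]
\end{lemma}

\begin{proof}
Let
\[
\Pi=\{u(1,s_{\omega_0})+v(0,1):\ |u|\le ck^{-1}N^{1-d},\ |v|\le cN^{-d}\}.
\]
Since $|s_{\omega_m}-s_{\omega_0}|\le\kappa k/N$, we have $Q(m)+\Pi\subset\omega_m$ if $c=c(\kappa)$ is small. Rescale the function $\chi$ from the proof of Lemma \ref{lem-bil} to get $\Phi$ with Fourier support in $\Pi$. Then $|\Phi|\ge1$ on a parallelogram $U=-U$ of area $\sim kN^{2d-1}$, and $\|\Phi\|_r\lesssim|U|^{1/r}$. Take $f_{\omega_m}(x)=e(Q(m)\cdot x)\Phi(x)$ for $m<k$, and $f_{\omega_m}=0$ otherwise. Then
\[
\Big(\sum_\omega\|f_\omega\|_r^2\Big)^{\frac12}\lesssim k^{\frac12}|U|^{\frac1r}.
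\]

Write $Q(m)=\sum_{i=0}^\rho m^iv_i$. Divide $(\R/\Z)^\rho$ into $O(k^{\rho(\rho+1)/2})$ boxes whose $i$-th side has length $(10\rho k^i)^{-1}$. By pigeonholing, the map $x\mapsto(v_1\cdot x,\dots,v_\rho\cdot x)$ sends a set $U'\subset\frac12U$ of measure $\gtrsim k^{-\rho(\rho+1)/2}|U|$ into a single box. Fix $x^0\in U'$. For $x\in U'-x^0\subset U$, each number $(Q(m)-v_0)\cdot x$ with $0\le m<k$ is within $\frac1{10}$ of an integer. So $|\sum f_\omega(x)|\ge k/2$ on this set, and
\[
\Big\|\sum_\omega f_\omega\Big\|_p\gtrsim k^{1-\frac{\rho(\rho+1)}{2p}}|U|^{\frac1p}.\qedhere
\]
\end{proof}

\subsection{Sharpness of Theorem \ref{thm1}}
Let $\wh{f_\omega}$ be a fixed nonnegative bump function, rescaled to $\omega$ and normalized to have integral $1$. Then $\|f_\omega\|_r\sim N^{(d+1)/r}$ for every $r$. A single such function gives $D(r,p)\gtrsim N^{(d+1)(\frac1p-\frac1r)}$. The sum of all $N$ of them has modulus at least $N/2$ on a ball of radius $\sim1$ about the origin, which gives $D(r,p)\gtrsim N^{\frac12-\frac{d+1}r}$.

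If $\phi(\xi)=\xi^2$, then Lemma \ref{lem-poly} applies with $Q(m)=P_{\omega_m}$, $\rho=2$ and $k=N$. It gives $D(r,p)\gtrsim N^{\frac12+\frac{2d-3}p-\frac{2d}r}$, which is the third term of \eqref{main}.

\subsection{Proof of Theorem \ref{thm2}}
Let $\phi(\xi)=\xi^d$. Take $\rho=2$ if $3\le d<4$, and $\rho=3$ if $5<d<6$. Write $\xi=\xi_0(1+y)$, and let $w(y)=\sum_{i=2}^\rho a_iy^i$. The point
\begin{align*}
P^*(y)&=(\xi,\xi^d)+\xi_0w(y)\,(1,d\xi^{d-1})\\
&=\Big(\xi_0\big(1+y+w(y)\big),\ \xi_0^d\big((1+y)^d+d(1+y)^{d-1}w(y)\big)\Big)
\end{align*}
lies on the tangent line at $(\xi,\xi^d)$. Its first coordinate is a polynomial in $y$ of degree at most $\rho$. We choose the $a_i$'s so that the Taylor coefficients of orders $\rho+1,\dots,2\rho-1$ of its second coordinate vanish, that is,
\[
\binom dj+d\sum_{i=2}^\rho a_i\binom{d-1}{j-i}=0,\qquad\rho<j<2\rho .
\]
For $\rho=2$ the solution is $a_2=-(d-2)/6$. For $\rho=3$ there is a solution because
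\[
\binom{d-1}2^2-\binom{d-1}1\binom{d-1}3=\frac{d(d-1)^2(d-2)}{12}\ne0 .
\]
Thus $P^*(y)=Q^*(y)+O(y^{2\rho})$ for $0\le y\le1$, where $Q^*$ is a polynomial of degree at most $\rho$. For instance, when $d=3$ and $\xi_0=1$,
\[
P^*(y)=\Big(1+y-\tfrac16y^2,\ 1+3y+\tfrac52y^2\Big)-\Big(0,\tfrac12y^4\Big).
\]

Let $c>0$ be a small constant and let $N$ be large. Put $k=\lfloor cN^{1-\frac d{2\rho}}\rfloor$ and $y_m=m/(N\xi_0)$. For $0\le m<k$ we have
\[
|P^*(y_m)-P_{\omega_m}|\lesssim c^2N^{-\frac d\rho}\le c^2N^{-1},\qquad|P^*(y_m)-Q^*(y_m)|\lesssim c^{2\rho}N^{-d}.
\]
The first displacement is parallel to the long side of $\omega_m$. So $Q(m):=Q^*(y_m)$ lies in $\frac12\omega_m$, and Lemma \ref{lem-poly} applies. With $r=p$ it gives
\[
D(p,p)\gtrsim N^{(1-\frac d{2\rho})(\frac12-\frac{\rho(\rho+1)}{2p})}.
\]
This exponent exceeds $\frac12-\frac{d+1}p$ exactly when $p<14-\frac{16}d$ if $\rho=2$, and exactly when $p<24-\frac{60}d$ if $\rho=3$. In the stated ranges of $d$, these thresholds are larger than $2d+2$. The rectangles are disjoint for large $N$, so the functions $f_\omega$ in the example are the Fourier restrictions of their sum, as in the formulation of \cite{Li}.

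Finally, for $d=3$ and $p=8$ we have $k\sim N^{1/4}$, and Lemma \ref{lem-poly} gives
\[
D(r,8)\gtrsim N^{\frac{11}{16}-\frac{21}{4r}}.
\]
This exponent equals $\frac1{32}$ at $r=8$, and it exceeds $\frac12-\frac4r$ when $r>\frac{20}3$. This proves Theorem \ref{thm2}.

\end{document}
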